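\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A Short Proof of Rank Rigidity for Three-manifolds]{A Short Proof of Curvature Free Rank Rigidity for Three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

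\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lin's rigidity theorems for complete Riemannian three-manifolds. Higher spherical rank forces constant curvature $1$. Higher hyperbolic rank, together with finite volume or homogeneity, forces constant curvature $-1$. The proof factors a shifted Einstein tensor into two linear forms, and then uses the Jacobi equation and the contracted Bianchi identity.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the rank rigidity theorems of Lin \cite{Lin}. Let $\e\in\{-1,0,1\}$. Suppose that along each geodesic $\g$ of a complete Riemannian manifold there is a parallel unit field $V\perp\g'$ with $\sec(\g',V)\equiv\e$. The manifold then has \emph{higher hyperbolic, Euclidean, or spherical rank}, according as $\e=-1$, $0$, or $1$. The field $V$ is not required to be an eigenvector of the Jacobi operator.

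Most rigidity theorems for these notions assume a bound on sectional curvature. The Euclidean theory began with Ballmann \cite{Ba} and Burns and Spatzier \cite{BuSp}, who worked in nonpositive curvature. Hyperbolic rank was treated by Hamenst\"adt \cite{Ha} for $\sec\leq-1$, and under other bounds by Constantine \cite{Co} and by Connell, Nguyen, and Spatzier \cite{CNS}. Spherical rank was treated by Shankar, Spatzier, and Wilking \cite{SSW} for $\sec\leq1$.

In dimension three, Schmidt and Wolfson \cite{SW} proved hyperbolic rank rigidity in finite volume when $-1$ is an upper or a lower curvature bound. Bettiol and Schmidt \cite{BeSc} proved Euclidean rank rigidity, for rank defined by parallel Jacobi fields, with no bound at all. Lin removed the bounds in the other two cases, proving the following theorems.

\begin{mainthm}[Lin]\label{hyp}
For a complete Riemannian three-manifold of finite volume, higher hyperbolic rank is equivalent to constant sectional curvature $-1$.
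\end{mainthm}

\begin{mainthm}[Lin]\label{sph}
For a complete Riemannian three-manifold, higher spherical rank is equivalent to constant sectional curvature $1$.
\end{mainthm}

The warped products of Lin and Schmidt \cite{LS} show that Theorem \ref{hyp} fails in infinite volume. Homogeneity, however, can replace the volume hypothesis.

\begin{mainthm}[Lin]\label{hom}
If a homogeneous Riemannian three-manifold has higher hyperbolic rank, then its sectional curvature is identically $-1$.
\end{mainthm}

Our approach is to work with the quadratic form $q$ whose value on a unit vector $N$ is $\sec(N^\perp)-\e$. The rank assumption makes $q$ a product of two linear forms. Unless $q\equiv0$, one factor defines a unit vector field $E$ whose flow, on a suitable open set, moves along geodesics and scales $E^\perp$ by a solution $f$ of $f''+\e f=0$. By the Bianchi identity, a curvature invariant varies along the flow as $f^{-2}$ or $f^{-3}$. Hence $f$ is positive for all time, and the three theorems follow at once.

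The overall plan is that of \cite{Lin}: extract a quadratic identity from the rank assumption, find an open family of isocurved geodesics, and integrate along them. In particular, the limiting argument in Lemma \ref{dichotomy} and the two cases in Proposition \ref{family} are adapted from \cite[Section 5.1]{Lin}. Frame versions of the evolution equations appear in \cite[Section 5.2]{Lin} and, for one-sided curvature bounds, in \cite[Section 2]{SW}.

The simplification has three sources. First, the factorization of $q$ replaces the computations with Ricci eigenframes and Christoffel symbols in \cite[Sections 3--6]{Lin} by a $3\times3$ determinant. Second, a Jacobi field carries the local structure along a geodesic, so that the two factors need not be compared again after the initial point. Third, the cases of two and of three distinct Ricci eigenvalues are handled by one argument, and the structure and classification theorems of \cite{SW} are not needed. The proofs of Theorems \ref{hyp}--\ref{hom} use only textbook Riemannian geometry.

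Section 2 factors $q$ and defines $E$. Section 3 contains three lemmas on the first derivatives of the factors, and Section 4 describes the flow of $E$. The theorems are deduced in Section 5.

\section{Preliminaries}

In Sections 2--4, $M$ is a smooth, connected, complete Riemannian three-manifold which has higher rank for the given $\e$ and which does \emph{not} have constant curvature $\e$. We write $\g_X(t)=\exp(tX)$. Determinants and cross products refer to an arbitrary orientation of the tangent space in question.

\subsection{The Einstein Tensor}

Define a self-adjoint endomorphism field and its quadratic form by
\[
Q=\big(\tfrac12\scal-\e\big)\mathrm{Id}-\Ric,\qquad q(N)=\ip{QN}{N}.
\]
Let $N$ be a unit vector, and complete it to an orthonormal basis. Then $\frac12\scal$ is the sum of the curvatures of the three coordinate planes, while $\Ric(N,N)$ is the sum over the two planes containing $N$. Therefore
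\[
q(N)=\sec(N^\perp)-\e .
\]
The contracted Bianchi identity says that $\dv Q=0$.

\begin{dfn}
A pair $(X,N)$ of orthogonal vectors in $T_pM$ is \emph{null} if the parallel translate $N(t)$ of $N$ along $\g_X$ satisfies $q(N(t))=0$ for all $t\in\R$.
\end{dfn}

The null pairs form a closed set, invariant under rescaling $N$. Taking $N(t)$ to be normal to the parallel plane spanned by $\g_X'$ and $V$, we may restate the rank assumption as follows: \emph{every $X\neq0$ belongs to a null pair $(X,N)$ with $N\neq0$.}

As in \cite{Lin}, a unit vector $X$ is called \emph{isocurved} if all planes through $X$ have curvature $\e$. This means that $q$ vanishes on $X^\perp$. Since the Jacobi operator is self-adjoint, it also means that $R(Y,X)X=\e Y$ for all $Y\perp X$.

By the rank assumption, $q$ is not definite on any plane $X^\perp$. Thus the middle eigenvalue of $Q$ is zero, and the eigenvalues can be written as
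\[
-\beta^2\leq0\leq\alpha^2
\]
with continuous functions $\alpha,\beta\geq0$ on $M$. Let $k\in\{1,2\}$ be the maximal rank of $Q$ on $M$, and put
\[
\rho=\begin{cases}\alpha^2+\beta^2&\text{if }k=1,\\ 2\alpha\beta&\text{if }k=2,\end{cases}
\qquad\qquad \Omega=\{\rho>0\}.
\]
The function $\rho$ is continuous on $M$, and $\Omega$ is the nonempty open set on which $Q$ has rank $k$.

\begin{lem}\label{factor}
Near each point of $\Omega$ there are smooth nowhere zero vector fields $a$ and $b$ such that
\[
q(N)=\ip aN\ip bN .
\]
If $k=1$, then $b=\pm a$ and $\rho=|a||b|$. If $k=2$, then $a$ and $b$ are linearly independent and $\rho=|a\times b|$. In both cases the isocurved vectors are the unit multiples of $a$ and $b$.
\end{lem}

\begin{proof}
The nonzero eigenvalues of $Q$ are simple. On $\Omega$ they are therefore smooth and have smooth local unit eigenvector fields, say $u$ for $\alpha^2$ and $v$ for $-\beta^2$. If $k=2$, take $a=\alpha u+\beta v$ and $b=\alpha u-\beta v$. If $k=1$, take $a=b=\alpha u$ or $a=-b=\beta v$, according to the sign of the nonzero eigenvalue. The last assertion holds because the zero set $a^\perp\cup b^\perp$ of $q$ contains no planes other than $a^\perp$ and $b^\perp$.
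\end{proof}

\subsection{A Covering of $\Omega$}

Let $W$ be the set of isocurved vectors based at points of $\Omega$. By Lemma \ref{factor}, the projection $\pi:W\to\Omega$ is a smooth covering with $2k$ sheets, possibly disconnected. Pull back the metric, $Q$, and $\rho$ to $W$, and identify $T_wW$ with $T_{\pi(w)}M$. Then
\[
E(w)=w
\]
is a smooth unit vector field on $W$. We write $X^{\mathrm n}=X-\ip XE E$ for the component of $X$ normal to $E$.

There is a unique vector field $B$ on $W$ such that
\begin{equation}\label{EB}
q(N)=\ip EN\ip BN,\qquad\text{that is,}\qquad 2Q=E\otimes B+B\otimes E .
\end{equation}
Indeed, $B=\pm|a|\,b$ on a sheet where $E=\pm a/|a|$, and likewise with $a$ and $b$ exchanged. In particular $B$ is smooth. If $k=1$, then $B=\pm\rho E$. If $k=2$, then $|B^{\mathrm n}|=\rho$.

\section{Local Structure in $W$}

This section shows what the rank assumption and the Bianchi identity say about $E$ at a single point $w\in W$. For a vector field $Z$ defined near $w$, consider the quadratic polynomial
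\[
P_Z(X)=\det(X,Z,\n_XZ),\qquad X\in T_wW .
\]
We say that $P_Z=0$ at $w$ if this is the zero polynomial. Note that $P_{\phi Z}=\phi^2P_Z$ for any smooth function $\phi$.

\begin{dfn}
The field $E$ is \emph{umbilic} at $w$ if there is a number $h=h(w)$ such that $\n_XE=hX^{\mathrm n}$ for all $X\in T_wW$.
\end{dfn}

At such a point, $\n_EE=0$ and $\dv E=2h$. The unit fields that are umbilic everywhere are the unit torse-forming fields of Yano \cite{Ya}.

\begin{lem}\label{umbilic}
If $P_E=0$ at $w$, then $E$ is umbilic at $w$.
\end{lem}

\begin{proof}
Since $|E|=1$, the operator $\n E$ takes values in $E^\perp$. For nonzero $Y\perp E$, the equation $P_E(Y)=0$ therefore says that $\n_YE$ is a multiple of $Y$. So $\n E$ acts on $E^\perp$ as a scalar $h$. Now
\[
0=P_E(E+Y)=\det(Y,E,\n_EE)
\]
for all $Y\perp E$, which gives $\n_EE=0$.
\end{proof}

\begin{lem}\label{dichotomy}
If $P_B\neq0$ at $w$, then $E$ is umbilic at $w$, and $\g_w'(t)$ is isocurved for all $t\in\R$.
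\end{lem}

\begin{proof}
The vectors $X$ with $P_B(X)\neq0$ and $X\times E\neq0$ are dense in $T_wW$. Fix one of them, and choose a null pair $(X,N)$ with $N\neq0$. For small $|t|$, lift $\g_X$ to $W$ through $w$. By \eqref{EB},
\[
\ip{E}{N(t)}\,\ip{B}{N(t)}\equiv0 .
\]
The second factor and its derivative do not both vanish at $t=0$. Otherwise $X$, $B$, and $\n_XB$ would all lie in the plane $N^\perp$, contrary to $P_B(X)\neq0$. So the second factor is nonzero for small $t\neq0$, and the first factor vanishes identically near $t=0$. Hence $X$, $E$, and $\n_XE$ all lie in $N^\perp$. It follows that
\[
P_E(X)=0\qquad\text{and}\qquad (X,X\times E)\text{ is null}.
\]
By continuity, both statements hold for every $X\in T_wW$.

The first statement and Lemma \ref{umbilic} show that $E$ is umbilic at $w$. In the second, take $X=E+sY$ with $Y\perp E$ and $s\neq0$. After rescaling, we find that $(E+sY,\,Y\times E)$ is null. Letting $s\to0$ shows that $(E,N)$ is null for every $N\perp E$. Thus $q$ vanishes on $\g_w'(t)^\perp$ for all $t$.
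\end{proof}

\begin{lem}\label{bianchi}
If $E$ is umbilic at $w$, then $E(\rho)=-(k+1)h\rho$ at $w$.
\end{lem}

\begin{proof}
If $k=1$, then $Q=\pm\rho\,E\otimes E$ near $w$, and so $0=\dv Q=\pm\big(E(\rho)+2h\rho\big)E$ at $w$. If $k=2$, then \eqref{EB} gives
\[
0=2\dv Q=\n_EB+\n_BE+(\dv E)B+(\dv B)E .
\]
Since $\n_EE=0$ at $w$, the component normal to $E$ reads $\n_E(B^{\mathrm n})+3hB^{\mathrm n}=0$. Take the inner product with $B^{\mathrm n}$ and use $|B^{\mathrm n}|=\rho>0$.
\end{proof}

\section{Evolution Along Isocurved Geodesics}

In this section we find an open subset of $W$ on which the flow $\varphi_t$ of $E$ exists for all time, and we compute its derivative there.

\subsection{An Open Family of Geodesics}

\begin{prop}\label{family}
There is a nonempty open set $U\subset W$ such that, for each $w\in U$, the field $E$ is umbilic at $w$ and the maximal integral curve of $E$ through $w$ is a geodesic.
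\end{prop}

\begin{proof}
If $P_E=0$ at every point of $W$, then $U=W$ works by Lemma \ref{umbilic}.

Otherwise $P_a\neq0$ or $P_b\neq0$ at some point of $\Omega$, in the notation of Lemma \ref{factor}. Each of $a$ and $b$ is a nonzero multiple of $B$ on some sheet of $W$. Hence the open set
\[
U=\{w\in W\mid P_B\neq0\text{ at }w\}
\]
is nonempty. Let $w\in U$, and let $I$ be the component of $0$ in $\{t\mid\g_w(t)\in\Omega\}$. By Lemma \ref{dichotomy}, $E$ is umbilic at $w$, and $t\mapsto\g_w'(t)$, $t\in I$, is a curve in $W$. This curve lifts $\g_w$, so it is a geodesic, and it is an integral curve of $E$ by the definition of $E$. It is maximal because $\g_w$ leaves $\Omega$ at any finite endpoint of $I$.
\end{proof}

\subsection{The Flow of $E$}

For $w\in U$, let $f_w:\R\to\R$ be the solution of
\begin{equation}\label{f}
f''+\e f=0,\qquad f(0)=1,\qquad f'(0)=h(w).
\end{equation}

\begin{prop}\label{flow}
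For all $w\in U$ and $t\in\R$, the point $\varphi_t(w)$ is defined, and
\begin{enumerate}
\item $f_w(t)>0$,
\item the Jacobian of $\varphi_t$ at $w$ is $f_w(t)^2$,
\item $\rho(\varphi_t(w))\,f_w(t)^{k+1}=\rho(w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=f_w$, and let $c(t)=\varphi_t(w)$, $t\in I$, be the maximal integral curve through $w$. It is a geodesic, so it projects to $\g_w$, and $c(t)=\g_w'(t)$. We first prove (1)--(3) for $t\in I$.

Let $Y\in T_wW$ be orthogonal to $E$, and let $Y(t)$ be its parallel translate along $c$. Since $U$ is open, $J(t)=d\varphi_t(Y)$ is the variation field of a family of geodesics, all of which are integral curves of $E$. Thus $J$ is a Jacobi field, and
\begin{equation}\label{J}
J'=\n_JE .
\end{equation}
In particular $J(0)=Y$ and $J'(0)=h(w)Y$. As $c'=E$ is isocurved, $f(t)Y(t)$ is a Jacobi field with the same initial data. Therefore
\[
d\varphi_t(Y)=f(t)Y(t).
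\]
Since $d\varphi_t$ is injective, $f$ has no zero on $I$, which gives (1). Since $d\varphi_t(E)=E$, we also get (2).

Equation \eqref{J} now reads $\n_{Y(t)}E=(f'/f)\,Y(t)$. Also $\n_EE=0$ along $c$. So $E$ is umbilic at every point of $c$, with $h=f'/f$. By Lemma \ref{bianchi}, $(\rho\circ c)\,f^{k+1}$ is constant, which is (3).

Finally, suppose that $I$ has a finite endpoint $l$. As $M$ is complete and $\rho$ is continuous on $M$, we may pass to the limit in (3) to obtain
\[
\rho(\g_w(l))\,f(l)^{k+1}=\rho(w)>0 .
\]
Hence $\g_w(l)\in\Omega$. The vector $\g_w'(l)$ is a limit of isocurved vectors, so it is isocurved and belongs to $W$. Thus $c(t)$ converges in $W$ as $t\to l$, which is impossible for a maximal integral curve. We conclude that $I=\R$.
\end{proof}

\section{Rigidity Theorems}

In constant curvature $\e$, every normal parallel unit field makes curvature $\e$ with its geodesic, so such a manifold has higher rank. For the converse statements, suppose that $M$ is complete and has higher rank but does not have constant curvature $\e$. In each case Proposition \ref{flow} gives a contradiction.

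\subsection{The Spherical Case}

\begin{proof}[Proof of Theorem \ref{sph}]
For $w\in U$ we have $f_w(t)=\cos t+h(w)\sin t$. Then $f_w(\pi)=-1$, contrary to Proposition \ref{flow}(1).
\end{proof}

\subsection{The Hyperbolic Case}

\begin{proof}[Proof of Theorem \ref{hyp}]
For $w\in U$ we have $f_w(t)=\cosh t+h(w)\sinh t$, and hence $f_w(t)^2+f_w(-t)^2\geq2\cosh^2t$. The maps $\varphi_{\pm t}$ send $U$ diffeomorphically onto open subsets of $W$, and $\vol(W)\leq4\vol(M)$. By Proposition \ref{flow}(2),
\[
8\vol(M)\geq\vol(\varphi_t(U))+\vol(\varphi_{-t}(U))\geq2\cosh^2(t)\,\vol(U)
\]
for all $t$. Since $\vol(U)>0$, the volume of $M$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
A homogeneous manifold is complete, and its Ricci eigenvalues are constant. So $\rho$ is a positive constant. For $w\in U$, parts (1) and (3) of Proposition \ref{flow} give $f_w\equiv1$. This contradicts $f_w''=f_w$.
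\end{proof}

\begin{rem}
These two proofs use less than the stated hypotheses. In Theorem \ref{hom}, it suffices that $M$ be complete with constant Ricci eigenvalues. In Theorem \ref{hyp}, shrink $U$ so that it lies over a unit ball about a point $p$. For $t\geq0$ the sets $\varphi_{\pm t}(U)$ then lie over the ball of radius $t+1$ about $p$, which therefore has volume at least $\frac14\cosh^2(t)\vol(U)$. So finite volume may be replaced by volume growth $o(e^{2r})$ for balls of radius $r$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} W. Ballmann, \emph{Nonpositively curved manifolds of higher rank}, Ann. of Math. (2) \textbf{122} (1985), 597--609.

\bibitem{BeSc} R. G. Bettiol and B. Schmidt, \emph{Three-manifolds with many flat planes}, Trans. Amer. Math. Soc. \textbf{370} (2018), 669--693.

\bibitem{BuSp} K. Burns and R. Spatzier, \emph{Manifolds of nonpositive curvature and their buildings}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{65} (1987), 35--59.

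\bibitem{CNS} C. Connell, T. Nguyen, and R. Spatzier, \emph{Hyperbolic rank rigidity for manifolds of $\frac14$-pinched negative curvature}, arXiv:1705.02437.

\bibitem{Co} D. Constantine, \emph{2-frame flow dynamics and hyperbolic rank rigidity in nonpositive curvature}, arXiv:0705.1853.

\bibitem{Ha} U. Hamenst\"adt, \emph{A geometric characterization of negatively curved locally symmetric spaces}, J. Differential Geom. \textbf{34} (1991), 193--221.

\bibitem{Lin} S. Lin, \emph{Curvature free rigidity for higher rank three-manifolds}, arXiv:1608.04810.

\bibitem{LS} S. Lin and B. Schmidt, \emph{Manifolds with many hyperbolic planes}, arXiv:1612.02022.

\bibitem{SW} B. Schmidt and J. Wolfson, \emph{Three-manifolds with constant vector curvature}, arXiv:1110.4619.

\bibitem{SSW} K. Shankar, R. Spatzier, and B. Wilking, \emph{Spherical rank rigidity and Blaschke manifolds}, Duke Math. J. \textbf{128} (2005), 65--81.

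\bibitem{Ya} K. Yano, \emph{On the torse-forming directions in Riemannian spaces}, Proc. Imp. Acad. Tokyo \textbf{20} (1944), 340--345.

\end{thebibliography}

\end{document}
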